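\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{theorem}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{remark}{\sc Remark}[section]

\begin{document}

\title{A Counting Proof of the Solubility Criterion for
Hopf-Galois Structures on Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{2020 Mathematics Subject Classification: 12F10, 16T05, 20D40}

\begin{abstract}
Byott showed that a Hopf-Galois structure on a finite abelian extension
of fields always has soluble type. Earlier proofs rest on the
classification of finite simple groups, on It\^o's commutator
calculation for a product of two abelian groups, or on a calculation in
a two-sided skew brace. We give a proof which needs none of these. Once
the problem has been expressed in terms of groups, one count produces
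two commuting elements, and an induction on quotients finishes the
argument.
\end{abstract}

\section{Introduction and statement of results}

A Hopf-Galois structure, in the sense of Chase and Sweedler \cite{CS},
lets a Hopf algebra take over the role of the Galois group of a field
extension. For a finite Galois extension $L/K$ with group $\Gamma$,
Greither and Pareigis \cite{GP} showed that each such structure is
described by a group $G$ of order $|\Gamma|$, whose isomorphism class is
called its {\em type}. The two groups can be quite different. For
instance, a cyclic extension of degree $6$ has a structure of type $S_3$.

Byott \cite{B} asked how far the properties of one group restrict the
other. He gave a short deduction from a theorem of P.~Hall that $\Gamma$
is soluble when $G$ is nilpotent (see Remark \ref{nilp}). Most of his
paper is devoted to the following criterion \cite[Theorem 2]{B}, which
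is our subject.

\begin{theorem}[Byott] \label{main}
Let $L/K$ be a finite Galois extension with abelian Galois group
$\Gamma$, and let $G$ be the type of a Hopf-Galois structure on $L/K$.
Then $G$ is soluble.
\end{theorem}

We know of three earlier proofs. The original one bounds the orders of
abelian subgroups, using the classification of finite simple groups. The
published version of \cite{B} has a second proof in its \S6. In the form
given by Tsang and Qin \cite[\S2]{TQ}, this embeds $G$ in a product of
two abelian subgroups and quotes It\^o's theorem \cite{I} that such a
product is metabelian. The third proof, due to Nasybullov
\cite[Corollary 4.7]{N}, computes with the two distributive laws of a
skew brace. The last two proofs show that $G$ is in fact metabelian. For
later work on the skew braces concerned, see \cite{T,DE}.

We keep the embedding from the second proof, and replace It\^o's theorem
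by a counting argument. The reason that this works is simple. The larger
of two abelian factors is so large that it meets each of its conjugates
nontrivially. Unless that factor is normal, this makes a nontrivial
element of one factor commute with a nontrivial element of the other,
and then their normal closures commute as well.

The proof occupies \S\ref{abelian} and \S\ref{count}. Apart from the
correspondence of Greither and Pareigis, it uses only the isomorphism
theorems, the derived series, and the formula
$|UV|=|U|\,|V|/|U\cap V|$ for subgroups $U$, $V$ of a finite group. In
\S\ref{compare} we compare it with the earlier proofs and record where
its ingredients come from.

\section{Preliminaries on Hopf-Galois structures}

Let $L/K$ be a finite Galois extension with group $\Gamma$. A Hopf-Galois
structure on $L/K$ is an action of a $K$-Hopf algebra $H$ on $L$, making
$L$ an $H$-module algebra, for which the induced map
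$L\otimes_K H\to\End_K(L)$ is bijective.

Write $\Perm(\Gamma)$ for the symmetric group on the set $\Gamma$, and
$\lambda(\Gamma)\cong\Gamma$ for its subgroup of left translations. A
subgroup of $\Perm(\Gamma)$ is {\em regular} if it is transitive and has
trivial point stabilizers. The theorem of Greither and Pareigis
\cite{GP} puts the Hopf-Galois structures on $L/K$, up to isomorphism,
in bijection with the regular subgroups $G$ of $\Perm(\Gamma)$
normalized by $\lambda(\Gamma)$. The type of a structure is, by
definition, the isomorphism class of the corresponding $G$.

\section{Abelian extensions} \label{abelian}

Here we reduce Theorem \ref{main} to a statement about finite groups. It
is a weak form of It\^o's theorem, and will be proved from first
principles in \S\ref{count}.

\begin{theorem} \label{product}
If a finite group $E$ has abelian subgroups $X$ and $Y$ with $E=XY$,
then $E$ is soluble.
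\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (assuming Theorem \ref{product})]
Let $G$ be a regular subgroup of $\Perm(\Gamma)$ normalized by the
abelian group $X=\lambda(\Gamma)$. Put $E=GX$, and let $Y$ be the
stabilizer of a point in $E$. Since $X$ is transitive, $E=XY$. Since
$G\cap Y=1$, the group $Y$ embeds in $E/G\cong X/(X\cap G)$, so it is
abelian. Hence $E$ is soluble, and so is its subgroup $G$.
\end{proof}

\section{Proof of Theorem \ref{product}} \label{count}

We use induction on $|E|$. Taking inverses gives $E=YX$, so we may assume
that $|X|\geq|Y|$. If $X$ is normal, then $E/X$ is abelian and we are
done. Otherwise, choose a conjugate $X_1=gXg^{-1}\neq X$. The set $XgX$
does not contain $1$, because $g\notin X$. Therefore
\[
  \frac{|X|^2}{|X\cap X_1|}=|XX_1|=|XgX|<|E|\leq|X|^2,
\]
and there is an element $x\neq1$ in $X\cap X_1$.

The centralizer of $x$ contains both $X$ and $X_1$, so it is larger than
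$X$. As $E=XY$, it therefore contains some $y\neq1$ in $Y$. As $E=YX$,
every conjugate of $x$ has the form $vxv^{-1}$ with $v\in Y$, and so
commutes with $y$.

Let $N$ be the subgroup generated by the conjugates of $x$, and let $C$
be the centralizer of $N$ in $E$. These are normal subgroups, and they
are nontrivial since $x\in N$ and $y\in C$. Each of $E/N$ and $E/C$ is
the product of the images of $X$ and $Y$, so is soluble by induction.
Thus some term of the derived series of $E$ lies in $N\cap C$. This
group is abelian, so $E$ is soluble. \qed

\medskip

The proof of Theorem \ref{main} is now complete.

\section{Comparison with earlier proofs} \label{compare}

The shortest earlier route that we know is the one through It\^o's
theorem. Written out in full, it consists of the reduction in
\S\ref{abelian} and the following steps. Given $x,x_1\in X$ and
$y,y_1\in Y$, one factorizes $y^{x_1}=x_2y_2$ and $x^{y_1}=y_3x_3$, and
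expands a commutator of a product four times to obtain
\[
  [x,y]^{x_1y_1}=[x_3,y_2]=[x,y]^{y_1x_1}.
\]
One deduces that $[X,Y]$ is abelian. One must also show that $[X,Y]$ is
normal in $E$, with abelian quotient. Nasybullov's argument has a similar
shape: he expands a product of two sums in two ways to show that a
certain ideal is additively abelian, and then examines the quotient.

In \S\ref{count} there are no such identities to find or to check, and
the only displayed step is a count. It\^o's proof is itself short, so
what we save over it is calculation rather than space. The calculations
do give more, since they bound the derived length and apply to infinite
groups. Theorem \ref{main} asserts neither of these things.

The separate ingredients of our proof are not new. The reduction in
\S\ref{abelian} is that of \cite[\S6]{B} and \cite[\S2]{TQ}, carried out
in $\Perm(\Gamma)$ instead of the holomorph of $G$. Comparing the orders
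of the factors, and conjugating an element of one factor by the other
factor alone, are classical devices for factorized groups. We recall
them from the non-simplicity criteria of Sz\'ep \cite{Sz}. See also
Scott \cite{Sc}, and the work of Huppert and It\^o cited there, for early
solubility theorems on finite products. An argument like that of
\S\ref{count} may well occur in this literature. Our contribution is to
arrange these devices into a complete proof of Theorem \ref{main}
without calculation.

\begin{remark}
Any proof of Theorem \ref{main} must also prove Theorem \ref{product} for
factors with trivial intersection. Indeed, suppose that $G=HJ$ with $H$,
$J$ abelian and $H\cap J=1$. As in the last section of \cite{B}, the
abelian group $\Gamma=H\times J$ acts regularly on $G$ by
$z\mapsto hzj^{-1}$, and normalizes the left translations of $G$. So $G$
is the type of a Hopf-Galois structure on any Galois extension with
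group $\Gamma$.
\end{remark}

\begin{remark} \label{nilp}
For completeness, we give the other criterion \cite[Theorem 1]{B} in the
notation of \S\ref{abelian}; the argument is Byott's. Let $\Gamma$ be
any finite group, and suppose that $G$ is nilpotent. For a prime $p$, the
elements of $G$ of order prime to $p$ form a characteristic subgroup
$H$, so $X=\lambda(\Gamma)$ permutes the orbits of $H$. Since $X$ is
regular, the stabilizer in $X$ of one orbit acts regularly on that
orbit, and so has order $|H|$. Thus, for every $p$, the group $\Gamma$
has a subgroup of $p$-power index and order prime to $p$. By P.~Hall's
theorem \cite[9.1.8]{R}, any finite group with this property is soluble.
\end{remark}

\end{document}
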